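\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Characterization of the scattering data for matrix\\[0.2cm]
Zakharov--Shabat systems with periodic backgrounds}
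\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the inverse scattering problem on the line for the focusing and defocusing Zakharov--Shabat systems of any matrix size. The potential rapidly approaches two smooth backgrounds, each of which is periodic up to a constant unitary rotation. We give necessary and sufficient conditions on the scattering data, prove uniqueness, and recover the potential from a linear equation. No genericity assumptions are made on gaps, eigenvalues, or spectral singularities. The data are defined by Jost matrices that are smooth, rather than piecewise meromorphic, on the whole Riemann sphere. For plane-wave backgrounds, the decay of the potential corresponds to a pointwise algebraic condition on the data. As applications, we obtain the inverse scattering transform for the vector nonlinear Schr\"odinger equation with any number of counterpropagating components, and a characterization of the classical scattering data of the scalar focusing equation with nonzero boundary conditions.

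\vspace{0.5cm}

\section{Introduction}\label{sec:intr}

The subject of this paper is the inverse scattering problem for the matrix Zakharov--Shabat system
\begin{gather}\label{sys}
y_x=A(x,k)y,\qquad A(x,k):=ik\si+Q(x),\qquad x\in\RR,\\ \label{formQ}
\si=\begin{bmatrix}I_{n_1}&0\\0&-I_{n_2}\end{bmatrix},\qquad
Q=\begin{bmatrix}0&q\\ \nu q^*&0\end{bmatrix}.
\end{gather}
Here $q(x)$ is an $(n_1\times n_2)$ matrix function, $n:=n_1+n_2$, $k\in\CC$, and $\nu=\pm1$. The system \eqref{sys} is the spectral problem of the matrix nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iq_t+q_{xx}-2\nu qq^*q=0.
\end{equation}
The case $\nu=1$ is called defocusing, or self-adjoint, and the case $\nu=-1$ is called focusing.

We fix two smooth potentials $Q_\pm$ of the form \eqref{formQ}, the \textit{backgrounds}, such that
\begin{equation}\label{per}
Q_\pm(x+\ell_\pm)=U_\pm Q_\pm(x)U_\pm^{-1},
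\end{equation}
where $\ell_\pm>0$ and $U_\pm$ are unitary matrices commuting with $\si$. Let $\mathfrak Q$ be the class of smooth potentials \eqref{formQ} satisfying
\begin{equation}\label{decay}
\partial_x^j\bigl(Q(x)-Q_\pm(x)\bigr)=O(|x|^{-N}),\quad x\to\pm\infty,\qquad\text{for all } j,N\ge0.
\end{equation}
Our goal is to describe the scattering data of the whole class $\mathfrak Q$. Condition \eqref{per} admits all smooth periodic backgrounds, with finitely or infinitely many gaps, and all plane waves. For the vector NLS equation ($n_1=1$), it includes the boundary conditions
\begin{equation}\label{waves}
q_j(x)\sim a_j^\pm\exp(i\beta_j^\pm x),\quad x\to\pm\infty,\qquad j=1,\dots,n_2,
\end{equation}
with arbitrary $a_j^\pm\in\CC$ and $\beta_j^\pm\in\RR$.

For the scalar Schr\"odinger operator, such characterization theorems are classical. They are due to Faddeev and Marchenko for the zero background (see \cite{Mar}), to Firsova \cite{Fir} for a periodic background, and to Boutet de Monvel, Egorova, and Teschl \cite{BET} for two finite-gap backgrounds. Systems and higher-order operators with decaying coefficients were treated by Beals and Coifman \cite{BC84} and by Beals, Deift, and Tomei \cite{BDT} in the generic case. Zhou \cite{Zhou1} and Deift and Zhou \cite{DZ} removed the genericity assumptions by adding auxiliary contours.

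Less is known for \eqref{sys} with a nonzero background. The scalar defocusing problem with constant backgrounds of equal modulus is well understood \cite{FT,DPVV}. In the scalar focusing case, the inverse scattering transform was developed by Biondini and Kova\v ci\v c \cite{BK14}, and Bilman and Miller \cite{BM} extended it to arbitrary spectral singularities. Two different plane waves were considered in \cite{BLM,BLS}. Recently, Grava, Jenkins, Zhang, and Zhang \cite{GJZZ1,GJZZ2} treated the focusing equation with elliptic backgrounds under genericity assumptions, and Zhu \cite{Zhu} treated the defocusing one. The works \cite{BK14,BM,BLM,BLS,GJZZ1,GJZZ2,Zhu} attach a Riemann--Hilbert problem to a given potential. As far as we know, the set of all data that arise has not been described in these settings.

For the vector equation, the theory is confined to components with a common wave number (see the survey \cite{Pri}). Two defocusing components were studied in \cite{PAB,BKr,ABP}. Prinari, Biondini, and Trubatch \cite{PBT} constructed meromorphic eigenfunctions for any number of components. Biondini, Kraus, and Prinari \cite{BKP} list the characterization of the spectral data among the questions left open in \cite{PBT}, and they develop the transform for three components with parallel limits. Counterpropagating waves, that is, \eqref{waves} with different $\beta_j$, model counterflows in Bose--Einstein condensates. Their Lax spectrum and stability are analyzed in \cite{AB}, but we are not aware of an inverse scattering theory for their perturbations, or for perturbations of general periodic matrix backgrounds.

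The obstacle is that the Floquet solutions of a matrix system have many growth rates. The usual meromorphic eigenfunctions jump across every curve on which two rates coincide. These curves leave the real axis even in the self-adjoint case, cross each other, and end at branch points, of which there may be infinitely many. Poles may accumulate at the curves.

We avoid this geometry by giving up analyticity. Theorem~\ref{thm:jost} shows that every $Q\in\mathfrak Q$ has Jost matrices $m_\pm(x,k)$ that are infinitely differentiable in $k$ on the whole Riemann sphere. The scattering data are the transition matrix $S$ between them and the matrices $R_\pm=m_\pm^{-1}\db m_\pm$, which take the place of reflection coefficients and norming constants. Our main result, Theorem~\ref{thm:nsc}, gives necessary and sufficient conditions on $(S,R_+,R_-)$. Solvability of the main equation of the inverse problem is not among the conditions: it is deduced from them in Theorem~\ref{thm:solv}. Two limitations should be noted. We consider only smooth, rapidly decaying perturbations. Also, the Jost matrices are not unique, so a potential corresponds to an orbit of data under a group determined by the backgrounds. The classical data are invariants of this orbit.

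Several ideas come from earlier work. The $\db$-formulation of inverse scattering is described in \cite{BC89}, and nonanalytic extensions of scattering data are used in \cite{MM}. Data that depend on auxiliary choices already occur in \cite{Zhou1,DZ}, and our equivalence relation is analogous to the one in the Malgrange--Sibuya classification of irregular singularities. The patching of contours in Lemma~\ref{lem:green} is a variant of a device from Mather's proof of the division theorem \cite{Mat}. The focusing part of Theorem~\ref{thm:solv} is a version of Zhou's vanishing lemma \cite{Zhou2}. In the self-adjoint part, we integrate a product of two solutions of the homogeneous equation over expanding contours and use the signs of the residues, as is done for discrete spectra by Yurko \cite{Yur} and Bondarenko \cite{Bond}.

Section~\ref{sec:prelim} contains preliminary material on large values of $k$. The scattering data are constructed in Section~\ref{sec:data}, and their additional property in the self-adjoint case is found in Section~\ref{sec:sa}. Section~\ref{sec:solv} deals with the main equation, Section~\ref{sec:ip} with the characterization theorem, and Section~\ref{sec:time} with equation \eqref{nls}. Two examples are worked out in Section~\ref{sec:ex}.

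\smallskip

The following \textbf{notations} are fixed from now on.
\begin{enumerate}
\item $X^d$ and $X^o$ are the block diagonal and the block off-diagonal parts of a matrix $X$.
\item $J:=\si$ if $\nu=1$, $J:=I$ if $\nu=-1$, and $X^\sharp(k):=JX(\bar k)^*J$. Thus $A^\sharp=-A$.
\item $\db:=\partial/\partial\bar k$, and $\partial_k^\alpha$ is a partial derivative in $\re k$, $\im k$. Note that $\db(X^\sharp)=(\db X)^\sharp$.
\item $O(s^{-\infty})$ means $O(s^{-N})$ for every $N$. The letters $C$, $c$ stand for positive constants.
\item $\chi$ is a smooth real function equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$.
\item If an object is built from $Q$, the same object built from $Q_\pm$ carries the subscript $\pm$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Backgrounds}

Let $Y(x,k)$ be the fundamental matrix of \eqref{sys} with $Y(0,k)=I$. It is entire in $k$, and $Y^\sharp Y=I$. By \eqref{per},
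\begin{equation}\label{floq}
Y_\pm(x+\ell_\pm,k)=U_\pm Y_\pm(x,k)M_\pm(k),\qquad M_\pm(k):=U_\pm^{-1}Y_\pm(\ell_\pm,k).
\end{equation}
The eigenvalues of $M_\pm(k)$ are called multipliers. We call $Q_\pm$ a \textit{plane wave} if $Q_\pm(x)=e^{ixK_\pm}Q_\pm(0)e^{-ixK_\pm}$ for a Hermitian matrix $K_\pm$ commuting with $\si$. In this case
\begin{equation}\label{plane}
Y_\pm(x,k)=e^{ixK_\pm}e^{xH_\pm(k)},\qquad H_\pm(k):=ik\si+Q_\pm(0)-iK_\pm.
\end{equation}

\subsection{Regular functions}

On the Riemann sphere $\overline\CC$ we use the coordinate $w=1/k$ near infinity. A function $f\in C^\infty(\overline\CC)$ is called \textit{regular} if its Taylor series at $w=0$ does not contain $\bar w$, and \textit{flat} if this series is zero. Flat functions are exactly the Schwartz functions on $\CC$. A function of $(x,k)$ is regular (flat) if it is smooth on $\RR\times\overline\CC$ and regular (flat) for each $x$. It \textit{decays at} $\pm\infty$ if it is $O(|x|^{-\infty})$ as $x\to\pm\infty$, uniformly in $k$, together with all its derivatives on $\RR\times\overline\CC$. We use the same terms for functions defined only for large $|k|$ or large $|x|$.

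If $f$ is regular, then $\db f$ is flat and $k(f-f(\infty))$ is regular. The Cauchy transform
$$
(\mathcal Cf)(k):=\frac1\pi\int_\CC\frac{f(z)}{k-z}\,d^2z
$$
satisfies $\db\mathcal Cf=f$, commutes with $\partial_k^\alpha$, and maps flat functions to bounded ones. Therefore the identity
\begin{equation}\label{cauchy}
(\mathcal Cf)(k)=\sum_{j=0}^{N-1}\frac{1}{\pi k^{j+1}}\int_\CC z^jf(z)\,d^2z+k^{-N}\mathcal C(z^Nf)(k)
\end{equation}
shows that $\mathcal C$ continuously maps flat functions to regular functions vanishing at infinity.

\subsection{Large values of the spectral parameter}

For $\rho>1$, put
$$
\Om_\rho:=\{k\in\CC\colon |k|>\rho,\ |k|\,|\im k|>\log|k|\}.
$$
A smooth function on $\overline\CC$ that vanishes on $\Om_\rho$ is flat.

\begin{lem}\label{lem:split}
Let $Q\in\mathfrak Q$. For large $\rho$, there are regular matrix functions $T(x,k)$ and $D(x,k)$, $x\in\RR$, $|k|>\rho$, bounded with all their derivatives, such that
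\begin{equation}\label{TD}
T^{-1}AT-T^{-1}T_x=ik\si+D,\qquad T=I+\tfrac{i}{2k}\si Q+O(k^{-2}),\qquad D=-\tfrac{i}{2k}\si Q^2+O(k^{-2}).
\end{equation}
For $k\in\Om_\rho$, the matrix $D$ is block diagonal and $T$ is holomorphic in $k$. The corresponding functions $T_\pm$, $D_\pm$ satisfy \eqref{per}, and $T-T_\pm$, $D-D_\pm$ decay at $\pm\infty$.
\end{lem}

\begin{proof}
We seek $T=I+W$ with off-diagonal $W$. Then $D=T^{-1}(2ik\si W+QT-W_x)$. If $W$ solves the Riccati equation
\begin{equation}\label{ric}
W_x=2ik\si W+Q-WQW,
\end{equation}
then $D=QW$ is block diagonal. Equation \eqref{ric} has a formal solution $\sum_{j\ge1}W_jk^{-j}$, where $W_1=\frac i2\si Q$ and each $W_j$ is a polynomial in $\si$, $Q$, and the derivatives of $Q$. As in Borel's lemma, put $W^0:=\sum_j\chi(\eps_j|k|)W_jk^{-j}$, with the same $\eps_j$ for $Q$, $Q_+$, and $Q_-$. If $\eps_j\to0$ fast enough, then $W^0$, $W^0_\pm$ are regular with bounded derivatives, and $W^0-W^0_\pm$ decays at $\pm\infty$. The discrepancy $F$ of $W^0$ in \eqref{ric} is flat with bounded derivatives, and $F-F_\pm$ decays at $\pm\infty$.

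Let $|k|$ be large and $3|k||\im k|>\log|k|$, so that $|k|^{-1}=o(|\im k|)$. Consider an equation
\begin{equation}\label{lin}
Z_x=2ik\si Z+\mathcal V(x)Z+f(x),
\end{equation}
where $f$ is bounded and $\mathcal V(x)$ is a linear operator of norm $O(|k|^{-1})$. By the Neumann series, it has exactly one bounded solution, and
$$
\|Z(x)\|\le C\int_\RR e^{-|\im k||x-s|}\|f(s)\|\,ds.
$$
By the contraction principle, \eqref{ric} has a unique off-diagonal solution $W^0+Z$ with $\|Z\|\le|k|^{-1}$, and $Z$ is smooth in $k$. The functions $Z$, $Z-Z_\pm$ and their derivatives satisfy equations of the form \eqref{lin}. Since $|\im k|>|k|^{-1}$, induction on the order of the derivative shows that all derivatives of $Z$ are $O(|k|^{-\infty})$, and that those of $Z-Z_\pm$ are $O(|kx|^{-\infty})$ as $x\to\pm\infty$. Hence
$$
W:=W^0+\chi\bigl(|k||\im k|/\log|k|\bigr)Z
$$
has the required regularity and decay, and solves \eqref{ric} on $\Om_\rho$. Relation \eqref{per} for $W_\pm$ follows from the uniqueness of $Z_\pm$. On $\Om_\rho$, the function $\db W$ is a bounded solution of a homogeneous equation \eqref{lin}, so it vanishes.
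\end{proof}

By \eqref{TD}, the system \eqref{sys} has an exponential dichotomy for $k\in\Om_\rho$ if $\rho$ is large. The matrix
\begin{equation}\label{Pi}
\Pi(k):=\tfrac12\,T(0,k)\bigl(I+\operatorname{sign}(\im k)\,\si\bigr)T(0,k)^{-1}
\end{equation}
projects onto the initial values of the solutions vanishing at $+\infty$, along those of the solutions vanishing at $-\infty$. It is holomorphic in $\Om_\rho$. For a background, $\Pi_\pm(k)$ is the Riesz projection of $M_\pm(k)$ for the multipliers in the unit disc. The identity $Y^\sharp Y=I$ gives $\Pi^\sharp\Pi=(I-\Pi^\sharp)(I-\Pi)=0$, and so
\begin{equation}\label{Pisym}
\Pi^\sharp=I-\Pi.
\end{equation}

\begin{lem}\label{lem:prop}
Let $Q_1,Q_2\in\{Q,Q_+,Q_-\}$, and let $X(x,k)$ solve $X_x=A_1X-XA_2$. Suppose that, at some point $x=x_0$, the function $X$ is regular and $T_1^{-1}XT_2$ is block diagonal on some $\Om_\rho$. Then $X$ is regular on $\RR\times\overline\CC$, and $X(x,\infty)$ is constant. If $X$ is flat at $x_0$, then it is flat for all $x$.
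\end{lem}

For $x_0=0$, the block diagonality means that $\Pi_1X=X\Pi_2$ on $\Om_\rho$.

\begin{proof}
Only large $k$ need to be considered. The matrix $\tilde X:=T_1^{-1}XT_2$ satisfies $\tilde X_x=ik[\si,\tilde X]+D_1\tilde X-\tilde XD_2$. Let $L$ solve $L_x=D_1^dL-LD_2^d$ with $L(x_0)=\tilde X^d(x_0)$. Then $L$ is regular, $L(x,\infty)$ is constant, and $L$ is flat if $L(x_0)$ is flat. The difference $Z:=\tilde X-L$ satisfies
$$
Z_x=ik[\si,Z]+D_1Z-ZD_2+\bigl(D_1^oL-LD_2^o\bigr),\qquad Z(x_0)=\tilde X^o(x_0).
$$
The source and the initial value vanish on $\Om_\rho$, so they are flat and $Z=0$ on $\Om_\rho$. Outside $\Om_\rho$, the value $\im k$ is bounded, so the evolution operator of this equation is bounded on compact intervals of $x$. Differentiating the equation, we find by induction that $Z$ is flat.
\end{proof}

\section{Scattering data}\label{sec:data}

\begin{df}\label{df:jost}
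A regular matrix function $m_\pm(x,k)$ is a \textit{Jost matrix} of $Q\in\mathfrak Q$ at $\pm\infty$ if $m_\pm-I$ decays at $\pm\infty$ and
\begin{equation}\label{jost}
(m_\pm)_x=Am_\pm-m_\pm A_\pm,\qquad m_\pm^\sharp m_\pm=I,\qquad \Pi\,m_\pm(0,k)=m_\pm(0,k)\,\Pi_\pm\ \text{ on some }\Om_\rho.
\end{equation}
\end{df}

Thus $m_\pm Y_\pm$ is a fundamental matrix of \eqref{sys}, and $m_\pm(x,\infty)=I$ by Lemma~\ref{lem:prop}. To construct Jost matrices, we need decaying solutions that stay smooth in $k$ when multipliers collide or their moduli cross.

\begin{lem}\label{lem:green}
Let $O\subset\CC$ be open. For large $x$ and $k\in O$, consider a system in $\CC^d$ with smooth coefficients,
\begin{equation}\label{equ}
u_x=\bigl(\mathcal B(x,k)+\mathcal V(x,k)\bigr)u+f(x,k).
\end{equation}
Suppose that the system $u_x=\mathcal Bu$, $x\in\RR$, has a fundamental matrix such that $\mathcal Y(x+\ell,k)=\mathcal U\mathcal Y(x,k)\mathcal M(k)$ with a constant unitary $\mathcal U$. For each $\alpha$, let $\partial_k^\alpha\mathcal Y^{\pm1}$ be bounded on $[0,\ell]\times O$, and let $\partial_k^\alpha\mathcal V$, $\partial_k^\alpha f$ be $O(x^{-\infty})$ as $x\to+\infty$, uniformly in $k$. Then \eqref{equ} has a smooth solution on some half-line $x\ge x_0\ge 1$ with the following property. For all $\alpha$, $N$ there are $C$, $N'$ such that
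\begin{equation}\label{estu}
\sup_{x\ge x_0}x^N\|\partial_k^\alpha u(x,k)\|\le C\max_{\beta\le\alpha}\,\sup_{x\ge x_0}x^{N'}\|\partial_k^\beta f(x,k)\|,\qquad k\in O.
\end{equation}
\end{lem}

\begin{proof}
The matrices $\mathcal M(k)$ lie in a compact set $\mathcal K\subset GL_d(\CC)$ and have bounded derivatives. Fix an integer $l\ge1$. For each $\mathcal M_0\in\mathcal K$, there is a circle $\Gamma$ centered at $0$, with radius in $[e^{-2/l},e^{-1/l}]$, whose distance from the spectrum of $\mathcal M_0$ is at least $c/l$. By Cramer's rule, $\|(z-\mathcal M)^{-1}\|\le Cl^d$ for $z\in\Gamma$ and $\mathcal M=\mathcal M_0$, and hence also for $\|\mathcal M-\mathcal M_0\|\le c_1l^{-d}$. If $\Lambda$ is the Riesz projection of $\mathcal M$ for the interior of $\Gamma$, then
$$
\frac1{2\pi i}\oint_\Gamma z^p(z-\mathcal M)^{-1}dz=\begin{cases}\mathcal M^p\Lambda,&p\ge0,\\ \mathcal M^p(\Lambda-I),&p<0.\end{cases}
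$$
Glue these projections by a smooth partition of unity attached to a cubic lattice of mesh $c_2l^{-d}$ in the space of matrices. We get a smooth function $\Lambda_l(\mathcal M)$ near $\mathcal K$ that commutes with $\mathcal M$. For $\mathcal M=\mathcal M(k)$ and $p\ge0$, it satisfies
\begin{equation}\label{estLa}
\|\partial_k^\alpha(\mathcal M^p\Lambda_l)\|\le C_\alpha l^{N_\alpha}e^{-p/l},\qquad
\|\partial_k^\alpha(\mathcal M^{-p}(\Lambda_l-I))\|\le C_\alpha l^{N_\alpha}e^{2p/l}.
\end{equation}
For $x\ge0$ and $(l-1)\ell\le s<l\ell$, put
$$
G(x,s,k):=\begin{cases}\mathcal Y(x,k)\Lambda_l\mathcal Y(s,k)^{-1},&s\le x,\\ \mathcal Y(x,k)(\Lambda_l-I)\mathcal Y(s,k)^{-1},&s>x.\end{cases}
$$
Substitute $\mathcal Y(j\ell+x')=\mathcal U^j\mathcal Y(x')\mathcal M^j$ and apply \eqref{estLa}. The second bound is needed only for $p<l$. We obtain
$$
\|\partial_k^\alpha G(x,s,k)\|\le C(1+s)^{N_\alpha}e^{-x/(s+\ell)}\le C_N(1+s)^{N_\alpha+N}(1+x)^{-N}.
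$$
Consequently, for large $x_0$, the equation $u(x)=\int_{x_0}^\infty G(x,s)(\mathcal Vu+f)(s)\,ds$ is solved by contraction in the supremum norm, uniformly in $k$. Its solution satisfies \eqref{equ}. Substituting it into the right-hand side, we get \eqref{estu} for $\alpha=0$. Differentiation in $k$ and induction give the general case.
\end{proof}

\begin{thm}\label{thm:jost}
Every $Q\in\mathfrak Q$ has Jost matrices $m_+$ and $m_-$.
\end{thm}

\begin{proof}
We construct $m=m_+$. The other case is symmetric.

\textit{Step 1.} Apply Lemma~\ref{lem:green}, with the parameter $w=1/k$ in a small disc, to the equation
$$
u_x=[D_+^d,u]+(D^d-D_+^d)(I+u)
$$
for block diagonal matrices. We get a block diagonal solution $L=I+u$ of $L_x=D^dL-LD_+^d$ such that $L-I$ decays at $+\infty$. Let $L_{ab}(x)$ be its Taylor coefficient at $w^a\bar w^b$, where $b\ge1$. Since $D$ and $D_+$ are regular and vanish at $w=0$, the derivative of $L_{ab}$ is a linear combination of $L_{a'b}$ with $a'<a$. Also $L_{ab}(+\infty)=0$. By induction, $L_{ab}=0$, so $L$ is regular.

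\textit{Step 2.} For large $\rho$, put
$$
m^1:=I+\chi(|k|/\rho)\,(TLT_+^{-1}-I),\qquad f:=Am^1-m^1A_+-m^1_x.
$$
For $|k|>\rho$ we have $f=T(D^oL-LD_+^o)T_+^{-1}$. Hence $f$ vanishes on $\Om_\rho$, is flat, and decays at $+\infty$. In the strip $O=\{|\im k|<2\rho\}$, the functions $\partial_k^\alpha Y_+^{\pm1}$ are bounded for $x\in[0,\ell_+]$. So Lemma~\ref{lem:green} applies in $O$ to
$$
u_x=[A_+,u]+(Q-Q_+)u+f.
$$
By \eqref{estu}, the solution $u$ vanishes on $O\cap\Om_\rho$, and we extend it by zero outside $O$. By \eqref{estu} and the equation, $u$ is flat and decays at $+\infty$. Thus $m:=m^1+u$ is a regular solution of $m_x=Am-mA_+$ for large $x$, and $m=TLT_+^{-1}$ on $\Om_\rho$. By Lemma~\ref{lem:prop}, it extends to a regular solution on $\RR$, which has the third property in \eqref{jost}.

\textit{Step 3.} The matrix $F:=m^\sharp m$ satisfies $F_x=[A_+,F]$, so its eigenvalues do not depend on $x$. Since $F\to I$ as $x\to+\infty$, they equal $1$. Hence the binomial series for $F^{-1/2}$ is a fixed real polynomial in $F$. Moreover, $F^\sharp=F$, and $F(0,k)$ commutes with $\Pi_+$ by \eqref{Pisym}. Therefore $mF^{-1/2}$ is a Jost matrix.
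\end{proof}

\begin{df}
The \textit{scattering data} of $Q$ corresponding to Jost matrices $m_\pm$ are the functions
$$
S(k):=m_+(0,k)^{-1}m_-(0,k),\qquad R_\pm(k):=m_\pm(0,k)^{-1}\,\db m_\pm(0,k),\qquad k\in\CC.
$$
\end{df}

For any triple $(S,R_+,R_-)$ of matrix functions, we write
$$
\mathcal S(x,k):=Y_+SY_-^{-1},\qquad \mathcal R_\pm(x,k):=Y_\pm R_\pm Y_\pm^{-1}.
$$
Since $m_\pm=Ym_\pm(0,k)Y_\pm^{-1}$ and $Y$, $Y_\pm$ are entire, the scattering data satisfy
\begin{equation}\label{rel}
m_-=m_+\mathcal S,\qquad \db m_\pm=m_\pm\mathcal R_\pm.
\end{equation}
Definition~\ref{df:jost}, the holomorphy of $\Pi$ and $\Pi_\pm$, and \eqref{rel} yield the following properties.

\medskip

\textbf{(S-1)} $S$ is regular, $S(\infty)=I$, $R_\pm$ are flat, and
$$
\db S=SR_--R_+S,\qquad S^\sharp S=I,\qquad R_\pm^\sharp=-R_\pm.
$$

\textbf{(S-2)} $\Pi_+S=S\Pi_-$ and $\Pi_\pm R_\pm=R_\pm\Pi_\pm$ on some $\Om_\rho$.

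\smallskip

\textbf{(S-3)} $\mathcal R_\pm$ decays at $\pm\infty$.

\medskip

These conditions involve only the data and the backgrounds. The last one plays the role of the decay condition on the Marchenko kernel.

Let $\mathfrak G_\pm$ be the group of regular matrix functions $g(k)$ such that $g^\sharp g=I$, $g$ commutes with $\Pi_\pm$ on some $\Om_\rho$, and $Y_\pm gY_\pm^{-1}-I$ decays at $\pm\infty$. If $m_\pm$ is one Jost matrix of $Q$, then all of them are $m_\pm Y_\pm g_\pm Y_\pm^{-1}$ with $g_\pm\in\mathfrak G_\pm$. So the scattering data of $Q$ form exactly one orbit of the action
\begin{equation}\label{gauge}
S\mapsto g_+^{-1}Sg_-,\qquad R_\pm\mapsto g_\pm^{-1}R_\pm g_\pm+g_\pm^{-1}\db g_\pm.
\end{equation}

\begin{remark}\label{rem:class}
The classical objects are recovered as follows. Take a disc in which the multipliers of each background have distinct moduli. Let $V_\pm(k)$ be holomorphic matrices of eigenvectors of $M_\pm$, ordered by increasing moduli. In these bases, $R_+$ and $g_+-I$ are strictly upper triangular, while $R_-$ and $g_--I$ are strictly lower triangular. Hence the lower right corner minors of $\hat S:=V_+^{-1}SV_-$ are holomorphic and invariant under \eqref{gauge}. Where they do not vanish, $\hat S=\mathsf U\mathsf L$ with an upper unitriangular $\mathsf U$ and a lower triangular $\mathsf L$. The solution $\Phi:=m_+Y_+V_+\mathsf U=m_-Y_-V_-\mathsf L^{-1}$ does not depend on the choice of $m_\pm$. It is holomorphic, because $\Phi^{-1}\db\Phi$ is both strictly upper triangular and lower triangular. This is the meromorphic eigenfunction of \cite{BC84,BDT,PBT}, whose jumps and residues are the usual data.
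\end{remark}

\section{Self-adjoint case}\label{sec:sa}

In this section $\nu=1$. A subspace of $\CC^n$ is called positive or negative if the form $y^*\si y$ is positive or negative definite on it. Solutions of \eqref{sys} satisfy
\begin{equation}\label{flux}
(y^*\si y)_x=-2\im k\,\|y\|^2.
\end{equation}
Let $k\in\CC_+:=\{\im k>0\}$. By \eqref{flux}, a nontrivial solution vanishing at $\pm\infty$ has $\pm y^*\si y>0$. Also $M_\pm^*\si M_\pm<\si$, and so
\begin{equation}\label{mult}
M_\pm y=zy,\quad y\ne0\qquad\Longrightarrow\qquad(1-|z|^2)\,y^*\si y>0.
\end{equation}
In particular, there are no multipliers on the unit circle. The spectral subspaces of $M_\pm$ for $|z|<1$ and $|z|>1$ are thus complementary and holomorphic in $\CC_+$. They are positive and negative, respectively, so their dimensions are $n_1$ and $n_2$. Denote by $E_+(k)$ the first subspace for $M_+$, and by $E_-(k)$ the second subspace for $M_-$.

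\begin{lem}\label{lem:E}
{\rm (a)} For each $k_0\in\RR$ there is $r\in\mathbb N$ such that, near $k_0$, the subspaces $E_\pm$ have bases that extend holomorphically in $\zeta=(k-k_0)^{1/r}$ to a neighbourhood of $\zeta=0$ and remain linearly independent there. In particular, $E_\pm$ extend continuously to $\RR$.

{\rm (b)} There are $\delta>0$ and $\theta_j\to+\infty$ such that $E_\pm(k)\to\operatorname{Ran}(I\pm\si)$ as $j\to\infty$, uniformly on the sets
$$
\Xi_j:=\bigl\{k\in\CC_+\colon\ \bigl||\re k|-\theta_j\bigr|\le\delta\ \text{ or }\ \im k=\theta_j\bigr\}.
$$
\end{lem}

\begin{proof}
(a) For a suitable $r$, the eigenvalues of a holomorphic matrix are holomorphic in $\zeta$, and its eigenprojections and eigennilpotents are meromorphic in $\zeta$ (see \cite[Chapter II, \S1]{Kato}). In a small upper half-disc, $E_\pm$ is the range of a fixed sum of eigenprojections. Being a maximal definite subspace, it is also the graph of a contraction over $\operatorname{Ran}(I\pm\si)$. This contraction is meromorphic in $\zeta$ and bounded in a sector, so it has no pole at $\zeta=0$.

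(b) For $\im k\ge1$ the claim follows from \eqref{Pi}. For $0<\im k\le1$, \eqref{TD} gives $M_\pm=U_\pm^{-1}e^{ik\ell_\pm\si}+O(k^{-1})$. The values of $k$ at which the two blocks of the leading term have a common eigenvalue form finitely many real arithmetic progressions. Choose $\delta$ and $\theta_j$ so that the points $\pm\theta_j$ stay at a distance at least $2\delta$ from them. On $\Xi_j$ the spectra of the two blocks are uniformly separated. Hence $M_\pm$ has two spectral subspaces tending to $\operatorname{Ran}(I+\si)$ and $\operatorname{Ran}(I-\si)$. By \eqref{mult}, they correspond to $|z|<1$ and $|z|>1$.
\end{proof}

The next condition says that the poles of the problem are real and simple, with nonnegative weight matrices. It treats eigenvalues in gaps, embedded eigenvalues, and band edges in the same way.

\medskip

\textbf{(S-4)} If $\nu=1$, then $\CC^n=E_+(k)\oplus S(k)E_-(k)$ for all $k\in\CC_+$. If $P(k)$ denotes the projection onto the first summand along the second, then for each $k_0\in\RR$ the limit
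$$
\mathcal N(k_0):=\lim_{\eps\downarrow0}\eps\,\si P(k_0+i\eps)
$$
exists and is a nonnegative Hermitian matrix.

\medskip

For $\nu=-1$ this condition is void.

\begin{lem}\label{lem:P}
Let a triple satisfy (S-1) and (S-3), and let $\CC^n=E_+\oplus SE_-$ in $\CC_+$. Then $\db P=PR_+-R_+P$ in $\CC_+$.
\end{lem}

\begin{proof}
If $y\in E_\pm$, then $Y_\pm R_\pm y=\mathcal R_\pm Y_\pm y\to0$ as $x\to\pm\infty$. Thus $R_\pm E_\pm\subset E_\pm$, and the operator $\db+R_\pm$ preserves smooth sections of $E_\pm$. By (S-1), $(\db+R_+)S=S(\db+R_-)$ as operators. So $\db+R_+$ preserves sections of both $E_+$ and $SE_-$, that is, it commutes with $P$.
\end{proof}

\begin{lem}\label{lem:nec}
The scattering data of any $Q\in\mathfrak Q$ satisfy (S-4).
\end{lem}

\begin{proof}
Write $m_\pm$ for $m_\pm(0,k)$. For $k\in\CC_+$, the subspaces $m_+E_+$ and $m_-E_-=m_+SE_-$ consist of initial values of solutions vanishing at $+\infty$ and $-\infty$. They are positive and negative, hence complementary. The projection $\hat P:=m_+Pm_+^{-1}$ is holomorphic in $\CC_+$ by Lemma~\ref{lem:P}. Put $F:=\si(2\hat P-I)$. For $y=y_++y_-$ with $y_+=\hat Py$, we have
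\begin{equation}\label{pos}
\re\,y^*Fy=y_+^*\si y_+-y_-^*\si y_-\ge0.
\end{equation}
So $iF$ is a matrix Herglotz function. Therefore $\eps F(k_0+i\eps)$ tends to the mass of its measure at $k_0$, which is a nonnegative matrix. It remains to note that $\si m_+^{-1}=m_+^*\si$ for real $k$.
\end{proof}

\section{Solvability of the main equation}\label{sec:solv}

By \eqref{rel} and Liouville's theorem, a Jost matrix $m=m_+$ satisfies
\begin{equation}\label{main}
m(x,k)=I+\frac1\pi\int_\CC\frac{m(x,z)\mathcal R_+(x,z)}{k-z}\,d^2z.
\end{equation}
We call \eqref{main} the \textit{main equation}. In the next theorem, the triple is not supposed to come from a potential.

\begin{thm}\label{thm:solv}
Let a triple $(S,R_+,R_-)$ satisfy (S-1)--(S-4). Then, for each $x\in\RR$, the operator $f\mapsto f-\mathcal C(f\mathcal R_+(x,\cdot))$ has a bounded inverse in the space of continuous matrix functions on $\overline\CC$.
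\end{thm}

\begin{proof}
For fixed $x$, the triple $(\mathcal S,\mathcal R_+,\mathcal R_-)(x,\cdot)$ satisfies (S-1)--(S-4) for the shifted backgrounds $Q_\pm(\cdot+x)$. Indeed, its regularity follows from Lemma~\ref{lem:prop}, the projections $\Pi_\pm$ and $P$ are conjugated by $Y_\pm$ and $Y_+$, and $\mathcal N$ turns into $(Y_+^{-1})^*\mathcal NY_+^{-1}$. So we may take $x=0$.

The operator $f\mapsto\mathcal C(fR_+)$ maps the unit ball to a family of functions that are uniformly H\"older continuous and uniformly $O(k^{-1})$. It is therefore compact. By the Fredholm alternative, we have to show that a continuous row vector $f$ with $f=\mathcal C(fR_+)$ is zero. Such $f$ is $O(k^{-1})$, satisfies $\db f=fR_+$, and is smooth by elliptic regularity.

Near any point of $\CC$, the equation $\db g=gR_+$ has a smooth invertible solution. To get it, cut off $R_+$ to a small disc and solve \eqref{main} by the Neumann series. We call $g$ a local frame. Since $fg^{-1}$ is holomorphic, it suffices to prove that $f$ vanishes on some real interval.

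The column $v(k):=Jf(\bar k)^*$ satisfies $\db v=-R_+v$. Hence $fv$ is entire and vanishes at infinity, so
\begin{equation}\label{null}
v(k)^*Jv(k)=f(k)v(k)=0,\qquad k\in\RR.
\end{equation}
For $\nu=-1$ we have $J=I$, and the proof is complete.

Let $\nu=1$. By Lemma~\ref{lem:P}, the function
$$
h(k):=f(k)P(k)v(k)
$$
is holomorphic in $\CC_+$. It extends continuously to $\RR\setminus\mathcal E$, where $\mathcal E$ is the set of real $k$ for which $E_+\cap SE_-\ne\{0\}$.

\begin{lem}\label{lem:loc}
The set $\mathcal E$ has no finite accumulation points. For $k_0\in\mathcal E$ and $k\to k_0$, $\im k\ge0$,
$$
h(k)=\frac{i\gamma(k_0)+o(1)}{k-k_0},\qquad\gamma(k_0):=v(k_0)^*\mathcal N(k_0)v(k_0)\ge0.
$$
\end{lem}

\begin{proof}
Fix $k_0\in\RR$, a local frame $g$, and the variable $\zeta$ from Lemma~\ref{lem:E}(a). The upper half-neighbourhood of $k_0$ corresponds to a sector with vertex $\zeta=0$. By Lemma~\ref{lem:P}, the projection $gPg^{-1}$ is holomorphic in this sector. Its range $gE_+$ and kernel $gSE_-$ have bases that are smooth in a full neighbourhood of $\zeta=0$. Normalize each basis so that one of its maximal square submatrices is the identity. Then the bases are holomorphic in the sector. Let $Z(\zeta)$ be the square matrix formed by them, so that $gPg^{-1}=\frac12Z(I+\si)Z^{-1}$.

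The functions $\det Z$ and $h\det Z$ extend smoothly to a neighbourhood of $\zeta=0$ and are holomorphic in the sector. So their Taylor series contain only powers of $\zeta$. Each of the two bases is uniformly linearly independent, whence $\|Z^{-1}\|\le C\|P\|$. By (S-4), $\|P(k_0+i\eps)\|=O(\eps^{-1})$, so the Taylor series of $\det Z$ is not zero. Thus $\det Z$ has no zeros in a punctured neighbourhood of $\zeta=0$, which proves the first claim.

It also follows that $h$ has an asymptotic Laurent expansion in $\zeta$, with finitely many negative powers, uniformly in the closed sector. By (S-4), $\eps h(k_0+i\eps)\to\gamma(k_0)$. Hence the powers below $\zeta^{-r}$ are absent, and the coefficient of $\zeta^{-r}$ equals $i\gamma(k_0)$.
\end{proof}

We return to the proof of the theorem. For $k\in\RR\setminus\mathcal E$, put $v_+:=Pv$ and $v_-:=v-v_+$. By \eqref{null}, $2h=v^*\si(v_+-v_-)$. The form $y^*\si y$ is nonnegative on $E_+$. It is nonpositive on $SE_-$, because $S^*\si S=\si$ on $\RR$. Therefore
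\begin{equation}\label{reh}
2\re h=v_+^*\si v_+-v_-^*\si v_-\ge0.
\end{equation}
By Lemma~\ref{lem:E}(b) and $S(\infty)=I$, we have $P\to\frac12(I+\si)$ uniformly on the closure of $\Xi_j$ as $j\to\infty$. In particular, $h=O(k^{-2})$ there.

Integrate $h$ over the boundary of the rectangle $|\re k|<\theta_j$, $0<\im k<\theta_j$, from which small half-discs centered at the points of $\mathcal E$ are removed. Take the real part and let the radii of the half-discs tend to zero. By Lemma~\ref{lem:loc},
$$
\int_{-\theta_j}^{\theta_j}\re h(k)\,dk+\pi\sum_{k_0\in\mathcal E,\ |k_0|<\theta_j}\gamma(k_0)=O(\theta_j^{-1}).
$$
All the terms on the left are nonnegative, so $\re h=0$ on $\RR\setminus\mathcal E$. For large $j$ and real $k$ with $|k-\theta_j|<\delta$, the subspace $E_+$ is positive and $SE_-$ is negative. By \eqref{reh}, $v_+=v_-=0$ on this interval. Hence $f\equiv0$.
\end{proof}

\section{Inverse scattering problem}\label{sec:ip}

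\begin{ip}\label{ip}
Given the backgrounds $Q_\pm$ and a triple $(S,R_+,R_-)$, find a potential $Q\in\mathfrak Q$ with these scattering data.
\end{ip}

\begin{thm}\label{thm:nsc}
Let $n_1,n_2\ge1$, $\nu=\pm1$, and let $Q_\pm$ be arbitrary smooth backgrounds satisfying \eqref{formQ} and \eqref{per}. Inverse Problem~\ref{ip} has a solution if and only if the triple satisfies (S-1)--(S-4). The solution is unique and is given by
\begin{equation}\label{rec}
Q(x)=Q_+(x)+i[m_1(x),\si],\qquad m_1(x):=\frac1\pi\int_\CC m(x,z)\mathcal R_+(x,z)\,d^2z,
\end{equation}
where $m$ is the unique solution of \eqref{main}. Thus the scattering map is a bijection of $\mathfrak Q$ onto the set of orbits \eqref{gauge} of triples satisfying (S-1)--(S-4).
\end{thm}

\begin{proof}
The necessity was shown in Section~\ref{sec:data} and Lemma~\ref{lem:nec}.

\textit{Sufficiency.} Let $m$ be the solution of \eqref{main}. The integral operator in \eqref{main} depends smoothly on $x$, and by (S-3) it tends to zero with all its derivatives as $x\to+\infty$. By Theorem~\ref{thm:solv}, all $x$-derivatives of $m$ are bounded on each set $[x_0,\infty)\times\CC$. Interior elliptic estimates on unit discs, applied to $\db m=m\mathcal R_+$ and its $x$-derivatives, give the same for all mixed derivatives. So $m\mathcal R_+$ is flat and decays at $+\infty$. By \eqref{cauchy}, $m$ is regular, $m-I$ decays at $+\infty$, and $m=I+m_1k^{-1}+O(k^{-2})$. Since $\mathcal R_+^\sharp=-\mathcal R_+$, the function $mm^\sharp$ is entire, and hence equals $I$.

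The matrix $\Psi:=mY_+$ satisfies $\db\Psi=\Psi R_+$, where $R_+$ does not depend on $x$. Therefore the function
$$
\Psi_x\Psi^{-1}=m_xm^{-1}+mA_+m^{-1}=ik\si+Q_++i[m_1,\si]+O(k^{-1})
$$
is entire. By Liouville's theorem it equals $A=ik\si+Q$, with $Q$ given by \eqref{rec}. The matrix $Q$ is off-diagonal, and $\Psi^\sharp=\Psi^{-1}$ implies $Q^\sharp=-Q$. So $Q$ has the form \eqref{formQ}. It satisfies \eqref{decay} at $+\infty$.

Put $m_+:=m$ and $m_-:=m\mathcal S$. By Lemma~\ref{lem:prop} and (S-1), the function $m_-$ is regular, $m_-(x,\infty)=I$, $m_-^\sharp m_-=I$, and $\db m_-=m_-\mathcal R_-$. Hence $m_-=I+\mathcal C(m_-\mathcal R_-)$. The norm of this integral operator tends to zero as $x\to-\infty$, and the argument above shows that $m_--I$ decays at $-\infty$. The matrix $m_-Y_-=\Psi S$ solves \eqref{sys} with the same $Q$, so $(m_-)_x=Am_--m_-A_-$. At $k=0$ this gives \eqref{decay} at $-\infty$. Thus $Q\in\mathfrak Q$.

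Let $k\in\Om_\rho$, with $\rho$ large. If $y\in\operatorname{Ran}\Pi_+$, the solution $\Psi y=m_+Y_+y$ vanishes at $+\infty$. If $y\in\operatorname{Ker}\Pi_+$, then $S^{-1}y\in\operatorname{Ker}\Pi_-$ by (S-2), and $\Psi y=m_-Y_-S^{-1}y$ vanishes at $-\infty$. This gives the third property in \eqref{jost} for $m_+$, and then for $m_-$. So $m_\pm$ are Jost matrices of $Q$, and the corresponding data are the given ones.

\textit{Uniqueness.} For any solution of Inverse Problem~\ref{ip}, the corresponding Jost matrix $m_+$ satisfies \eqref{main}. It is thus determined by $R_+$, and it determines $Q$ through \eqref{jost}. The last assertion follows, since the data of one potential form one orbit.
\end{proof}

For a plane wave, condition (S-3) reduces to linear algebra. With $H_\pm$ from \eqref{plane}, put
$$
\mathfrak n_\pm(k):=\bigl\{X\in\CC^{n\times n}\colon e^{xH_\pm(k)}Xe^{-xH_\pm(k)}\to0\ \text{ as }x\to\pm\infty\bigr\}.
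$$
In other words, $X\in\mathfrak n_\pm(k)$ maps the root subspace of each eigenvalue $\mu$ of $H_\pm(k)$ into the sum of the root subspaces of the eigenvalues $\mu'$ with $\pm\re(\mu'-\mu)<0$.

\begin{thm}\label{thm:plane}
Let $Q_\pm$ be a plane wave, and let $X(k)$ be a flat matrix function commuting with $\Pi_\pm$ on some $\Om_\rho$. Then $Y_\pm XY_\pm^{-1}$ decays at $\pm\infty$ if and only if $X(k)\in\mathfrak n_\pm(k)$ for all $k\in\CC$. Consequently, for plane-wave backgrounds, (S-3) in Theorem~\ref{thm:nsc} can be replaced by
\begin{equation}\label{alg}
R_\pm(k)\in\mathfrak n_\pm(k),\qquad k\in\CC.
\end{equation}
\end{thm}

The proof rests on a local statement.

\begin{lem}\label{lem:alg}
Let a matrix $\mathcal B(w)$ be holomorphic and a vector $u(w)$ be smooth near $w=0$. If $e^{x\mathcal B(w)}u(w)\to0$ as $x\to+\infty$ for each $w$, then all derivatives of this function are $O(x^{-\infty})$, uniformly near $w=0$.
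\end{lem}

\begin{proof}
The component corresponding to the eigenvalues of $\mathcal B(0)$ with negative real parts is separated by a holomorphic Riesz projection and decays exponentially. Put $w=\zeta^r$ as in the proof of Lemma~\ref{lem:E}(a). For $\zeta\ne0$, the remaining component is a sum of terms $e^{x\mu}e^{x\mathsf N}\mathsf Pu$. Here the eigenvalue $\mu(\zeta)$ is holomorphic, $\re\mu(0)\ge0$, and the eigenprojection $\mathsf P$ and the eigennilpotent $\mathsf N$ are meromorphic. For some $s$, the function $\tilde u:=\zeta^s\mathsf Pu$ is smooth. By the hypothesis, it vanishes on the set $\mathcal Z:=\{\re\mu\ge0\}$.

If $\re\mu(0)>0$ or $\mu$ is constant, then the term is zero near $\zeta=0$. Otherwise $\re\mu=\re\xi^p$ in a suitable local coordinate $\xi$, and $\mathcal Z$ is a union of closed sectors with vertex $0$. So all derivatives of $\tilde u$ vanish on $\mathcal Z$. Put $\tau:=\dist(\xi,\mathcal Z)\le|\xi|$. Off $\mathcal Z$, we have $\re\mu\le-c\tau^p$, and all derivatives of $\tilde u$ are $O(\tau^N)$ for every $N$. Any fixed derivative of the term in $x$, $w$, $\bar w$ is therefore bounded for $x\ge1$ by
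$$
C_Nx^b|\xi|^{-b}\tau^Ne^{-cx\tau^p}\le C'_Nx^{b-(N-b)/p},
$$
where $b$ does not depend on $N$. The estimate extends to $w=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take the sign $+$ and write $H=H_+$. The necessity is clear. Conversely, let $X(k)\in\mathfrak n_+(k)$ for all $k$. Near a finite point, apply Lemma~\ref{lem:alg} to $\mathcal B=[H,\,\cdot\,]$. It remains to consider a neighbourhood of $w=1/k=0$.

The matrix $wH$ is holomorphic at $w=0$ and equals $i\si$ there. So there is a holomorphic $V(w)$ such that $V(0)=I$ and $V^{-1}HV=ik\si+\diag(H_1,H_2)$, with $H_j$ holomorphic in $w$. Since $H^\sharp=-H$, the two Riesz projections are invariant under $\sharp$, and $V^\sharp V$ is block diagonal. Replacing $V$ by $V(V^\sharp V)^{-1/2}$, we may assume that $V^\sharp V=I$. Then $H_j$ is skew-Hermitian for real $w$, and $H_j+H_j^*=O(|\im k|/|k|^2)$.

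The four blocks $X_{ab}$ of $V^{-1}XV$ evolve independently under the conjugation by $e^{xH}$, and each tends to zero. The diagonal blocks are covered by Lemma~\ref{lem:alg}. The block $X_{12}$ evolves as $e^{2ikx}e^{xH_1}X_{12}e^{-xH_2}$. For $\im k\le0$ its norm does not decrease, so $X_{12}=0$ there. Being flat, $X_{12}$ has all derivatives of order $O(|k|^{-N}(\im k)^N)$ in $\CC_+$, for every $N$. There, each derivative of the evolution operator is bounded by a polynomial in $x$ and $|k|$ times $e^{-x\im k}$. This gives the required decay. The block $X_{21}$ is treated in the same way.
\end{proof}

\section{Time evolution}\label{sec:time}

Equation \eqref{nls} is the compatibility condition of \eqref{sys} and
\begin{equation}\label{lax}
y_t=By,\qquad B:=-2kA+B^0,\qquad B^0:=i\si(Q_x-Q^2).
\end{equation}
Let the backgrounds $Q_\pm(x,t)$ correspond to smooth solutions of \eqref{nls} on $\RR^2$ that satisfy \eqref{per} for each $t$. Let $Y_\pm(x,t,k)$ be the joint fundamental matrices of \eqref{sys} and \eqref{lax} with $Y_\pm(0,0,k)=I$. We now define $\mathcal S$ and $\mathcal R_\pm$ by means of these matrices.

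\begin{thm}\label{thm:time}
Let $(S,R_+,R_-)$ be scattering data of a potential $Q(x,0)$ with the backgrounds $Q_\pm(x,0)$. Then, for each $t\in\RR$, the triple $(\mathcal S,\mathcal R_+,\mathcal R_-)(0,t,\cdot)$ satisfies (S-1)--(S-4) for the backgrounds $Q_\pm(\cdot,t)$. The potential $Q(x,t)$ obtained from \eqref{main} and \eqref{rec} gives the unique smooth solution of \eqref{nls} that has the given initial value and satisfies \eqref{decay} locally uniformly in $t$.
\end{thm}

\begin{proof}
Let $t$ range over a compact interval. The proof of Lemma~\ref{lem:split} applies to the backgrounds with $t$ as an additional smooth parameter. For either background, omitting the subscript, we have
$$
T^{-1}BT-T^{-1}T_t=-2ik^2\si+G,\qquad G:=-2k(D+T^{-1}T_x)+T^{-1}B^0T-T^{-1}T_t.
$$
The function $G$ is regular with bounded derivatives, and it vanishes at $k=\infty$ by \eqref{TD}. Since $B$ is bounded in $x$, the evolution \eqref{lax} preserves the spaces of solutions of \eqref{sys} vanishing at $+\infty$ and at $-\infty$. Hence $G$ is block diagonal on $\Om_\rho$.

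We can now repeat the proof of Lemma~\ref{lem:prop} in the variable $t$. Outside $\Om_\rho$ we have $|\im k^2|\le2\log|k|$ for large $k$. So the evolution operator is bounded by a power of $|k|$, which does not affect flatness. The estimates are linear in the initial value and uniform in $x$. It follows that $\mathcal S$ is regular and equals $I$ at infinity, and that $\mathcal R_\pm$ is flat and decays at $\pm\infty$, smoothly in $t$. The other conditions are preserved as under a shift in $x$, since $Y_\pm$ is entire and $Y_\pm^\sharp Y_\pm=I$.

So \eqref{main} has a solution $m(x,t,k)$, smooth in $t$. For $\Psi=mY_+$, the function $\Psi_t\Psi^{-1}=m_tm^{-1}+mB_+m^{-1}$ is entire. Using $mA_+m^{-1}=A-m_xm^{-1}$ and Liouville's theorem, we get
$$
\Psi_t\Psi^{-1}=-2kA+\hat B,\qquad\hat B:=B_+^0+2(m_1)_x.
$$
The identity $\Psi_{xt}=\Psi_{tx}$ reads $Q_t+2kQ_x-\hat B_x+[ik\si+Q,\hat B]=0$. Its coefficient of $k$ gives $\hat B^o=i\si Q_x$. Its diagonal part then shows that $\hat B^d+i\si Q^2$ does not depend on $x$, and this matrix tends to zero as $x\to+\infty$. Thus $\hat B=B^0$, and the off-diagonal part is \eqref{nls}. Finally, two solutions of the stated class are bounded and their difference lies in the Schwartz class, so the $L^2$ energy estimate shows that they coincide.
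\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Counterpropagating waves}

Let $n_1=1$, and consider the boundary conditions \eqref{waves}. These backgrounds are plane waves with $K_\pm=\diag(0,-\beta_1^\pm,\dots,-\beta_{n_2}^\pm)$. Under \eqref{nls}, the amplitude $a_j^\pm$ is multiplied by $\exp(-i((\beta_j^\pm)^2+2\nu\|a^\pm\|^2)t)$. A Schur complement computation shows that the eigenvalues of $H_\pm(k)$ are $i(z-k)$, where $z$ runs over the roots of the polynomial
\begin{equation}\label{curve}
\Bigl(z-2k+\nu\sum_{j=1}^{n_2}\frac{|a_j^\pm|^2}{z-\beta_j^\pm}\Bigr)\prod_{j=1}^{n_2}(z-\beta_j^\pm).
\end{equation}
Theorems~\ref{thm:nsc}, \ref{thm:plane}, and \ref{thm:time} give the following result.

\begin{cor}
Let $n_2\ge1$, $\nu=\pm1$, $a_j^\pm\in\CC$, and $\beta_j^\pm\in\RR$ be arbitrary. A triple $(S,R_+,R_-)$ is scattering data of a potential of the class $\mathfrak Q$ with the backgrounds \eqref{waves} if and only if it satisfies (S-1), (S-2), (S-4), and, for each $k$, the matrix $R_\pm(k)$ maps the root subspace of every root $z$ of \eqref{curve} into the sum of the root subspaces with $\pm\im(z'-z)>0$. The solution of the vector NLS equation with this initial value is given for all $t$ by \eqref{main} and \eqref{rec}.
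\end{cor}

The limits need not be parallel, and multiple roots of \eqref{curve} are allowed. To see what the classical approach would face, take $\nu=1$, $n_2=2$, $|a_1|=|a_2|\ne0$, and $\beta_1=-\beta_2\ne0$. For imaginary $k$, the set of roots is invariant under $z\mapsto-\bar z$, and two roots tend to $\pm\beta_1$ as $k\to i\infty$. These two roots have equal imaginary parts. So two growth rates coincide along an unbounded part of the imaginary axis, although the problem is self-adjoint.

\subsection{Scalar focusing equation}

In the setting of \cite{BK14}, the freedom \eqref{gauge} can be eliminated. Let $n_1=n_2=1$, $\nu=-1$, and let $q_\pm$ be constants of modulus $1$. Put $\Sigma:=\RR\cup[-i,i]$ and $\mathcal D:=\CC_+\setminus\Sigma$. Let $\lambda:=\sqrt{k^2+1}\sim k$. The function $z:=k+\lambda$ maps $\mathcal D$ onto $\mathcal D':=\{|z|>1,\ \im z>0\}$. The matrices $V_\pm:=I+iz^{-1}\si Q_\pm$ satisfy $A_\pm V_\pm=i\lambda V_\pm\si$ and $\det V_\pm=1+z^{-2}$. For a matrix $X$, write $\hat X:=V_+^{-1}XV_-$.

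On $\Sigma$ we have $\mathfrak n_\pm=\{0\}$, so $S_0:=S|_\Sigma$ is determined by the potential. This is the classical transition matrix. By Remark~\ref{rem:class}, the potential also determines the function $a:=\hat S_{22}$, holomorphic in $\mathcal D$, and the norming constants $b_j:=\hat S_{12}(k_j)$ at its zeros $k_j$. We say that a holomorphic function $a$ in $\mathcal D$ has \textit{finite type} if it has finitely many zeros, all simple, and $|a(k)|\ge c\dist(k,\Sigma)^N$ near $\Sigma$ for some $N$. This allows spectral singularities of any finite order.

\begin{thm}\label{thm:scalar}
Let $a$ have finite type, with zeros $k_j$. The collection $(S_0,a,\{b_j\})$ corresponds to a potential $Q\in\mathfrak Q$ if and only if the following conditions hold:
\begin{enumerate}
\item[\rm(i)] $\det S_0=1$, $S_0^\sharp S_0=I$, and $b_j\ne0$.
\item[\rm(ii)] $S_0$ is smooth on the circle $\RR\cup\{\infty\}$ and on $[-i,i]$, and its two Taylor series in powers of $k$ at $k=0$ coincide. Moreover, $S_0(\infty)=I$, and the off-diagonal entries of $\hat S_0$ are $O(|k|^{-\infty})$.
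\item[\rm(iii)] $(1+z^{-2})a$ extends to a smooth function of $z$ on the closure of $\mathcal D'$ in $\overline\CC$, and $a=(\hat S_0)_{22}$ on the boundary of $\mathcal D'$, $z\ne i$.
\end{enumerate}
The potential is unique.
\end{thm}

\begin{proof}
In this proof, a function is called negligible if it vanishes to infinite order on $\Sigma\cup\{\infty\}$ together with its derivatives.

\textit{Necessity.} Near a point of $\Sigma\setminus\{0,\pm i\}$, write $R_\pm$ in a holomorphic basis of eigenvectors. It is strictly upper triangular on one side of $\Sigma$ and strictly lower triangular on the other. Hence $R_\pm$ and $\db S$ are negligible, which gives the condition at $k=0$. Since $R_\pm$ are nilpotent, $\det S$ is entire and equals $1$. In particular, $b_j\ne0$. The rest follows from (S-1) and (S-2).

\textit{Sufficiency.} By (ii) and Whitney's extension theorem, $S_0$ has a regular extension $X$ with negligible $\db X$. The entries $\hat X_{12}$, $\hat X_{21}$ are flat at infinity. The function $(1+z^{-2})(a-\hat X_{22})$ is smooth in $z$ and zero on the boundary of $\mathcal D'$, where its $\db$-derivative vanishes to infinite order. So $a-\hat X_{22}$ is negligible. For the same reason, $\det X-1$ and $X^\sharp X-I$ are negligible. Division by $a$ or by $\lambda$ near $\Sigma$ preserves this property.

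Choose smooth functions $u$, $l$ on $\mathcal D\setminus\{k_j\}$ such that
$$
(u,l)=\frac1a(\hat X_{12},\hat X_{21})\ \text{ near }\Sigma,\qquad(u,l)=\frac1a\bigl(b_j,-b_j^{-1}\bigr)\ \text{ near }k_j.
$$
For large $|k|$, take the first pair multiplied by $1-\chi(|k|\im k)$. In $\mathcal D$, define
\begin{equation}\label{gauss}
\hat S:=\begin{bmatrix}1&u\\0&1\end{bmatrix}\begin{bmatrix}a^{-1}&0\\0&a\end{bmatrix}\begin{bmatrix}1&0\\l&1\end{bmatrix},\quad
R_+:=V_+\begin{bmatrix}0&-\db u\\0&0\end{bmatrix}V_+^{-1},\quad
R_-:=V_-\begin{bmatrix}0&0\\ \db l&0\end{bmatrix}V_-^{-1}.
\end{equation}
Extend $S=V_+\hat SV_-^{-1}$ and $R_\pm$ to the lower half-plane by the symmetries in (S-1). Near $k_j$, we have $R_\pm=0$, and the rows of $\hat S$ are $(0,b_j)$ and $(-b_j^{-1},a)$. The functions $S-X$ and $R_\pm$ are negligible. So the triple is smooth on $\overline\CC$ and satisfies (S-1), (S-2), and \eqref{alg}. By Theorems~\ref{thm:nsc} and \ref{thm:plane}, it belongs to a potential $Q\in\mathfrak Q$, which has the prescribed $S_0$, $a$, and $b_j$.

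\textit{Uniqueness.} Take two triples with the same $S_0$, $a$, $b_j$. Both have the form \eqref{gauss}. Let $u$ and $u'$ be the corresponding functions $\hat S_{12}/a$. The difference of the two matrices $S$ is negligible, and hence so is $u-u'$. Near $k_j$, the function $u-u'$ is bounded and its $\db$-derivative extends smoothly, so it is smooth. It vanishes on $\Om_\rho$. Put
$$
g:=V_+\begin{bmatrix}1&u-u'\\0&1\end{bmatrix}V_+^{-1}
$$
in $\mathcal D$, and extend $g$ by $g^\sharp g=I$. Theorem~\ref{thm:plane}, applied to $g-I$, shows that $g\in\mathfrak G_+$. The action \eqref{gauge} of $g$ takes the first function $R_+$ to the second one. By \eqref{main} and \eqref{rec}, the two potentials coincide.
\end{proof}

\end{document}
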